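\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{fullpage, enumitem, url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\title{On Typical and Longest Orbits of Order Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fon-Der-Flaass action, also called rowmotion, is studied on two classical families of posets where its order is unknown: Boolean lattices and products of three chains. It is shown that, as $n$ grows, almost every order ideal of the Boolean lattice $B_n$ lies in an orbit of size exactly $120$. The longest orbit, by contrast, is shown to have size $2^{2^{n-O(\log n)}}$.

For $[a] \times [b] \times [m]$, with $m$ fixed and $a$ and $b$ large and comparable, it is shown that any failure of periodicity that occurs in one box of height $m$ is inherited by almost every order ideal. In particular, if $m \geq 4$, only an exponentially small proportion of the order ideals return after $a+b+m-1$ steps.
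\end{abstract}

\maketitle

\section{Introduction}

The Fon-Der-Flaass action began with a question about periods. Duchet \cite{Duchet} defined it on hypergraphs, which is to say on the Boolean lattice $B_n$ of subsets of $[n]$, and Brouwer and Schrijver \cite{Brouwer} found in 1974 that its order is not always $n+2$, as small cases had suggested. Most later work concerns special posets on which the order is small and every orbit can be described. In this article, we return to posets on which no such description is available, and we ask what happens to a typical order ideal and how long an orbit can be.

For a finite poset $P$, let $J(P)$ be its set of order ideals. The Fon-Der-Flaass action $\Psi$ sends $I \in J(P)$ to the order ideal generated by the minimal elements of $P \setminus I$.

The model for the periodic case is the theorem of Rush and Shi \cite{RushShi} that $\Psi$ exhibits the cyclic sieving phenomenon on $J(P \times [m])$ when $P$ is minuscule and $m \leq 2$. They asked what happens for larger $m$, and they reported that on $[4] \times [4] \times [4]$ the order of $\Psi$ is $33$, where the pattern $a+b+m-1$ for $[a] \times [b] \times [m]$ would predict $11$. We measure this discrepancy as follows. \\

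\noindent \textbf{Definition.} The \textit{multiplier} of an order ideal $I$ of $[a] \times [b] \times [m]$ is the least positive integer $\mu$ such that $\Psi^{\mu(a+b+m-1)}(I) = I$. \\

We say that a property holds for \textit{almost all} members of a sequence of finite sets if the proportion of members that have it tends to $1$. Our first two results concern Duchet's original setting.

\begin{thm}\label{main1}
Almost all order ideals of $B_n$ lie in $\Psi$-orbits of size exactly $120$. Consequently, the average size of an orbit tends to $120$ as $n \rightarrow \infty$.
\end{thm}

\begin{thm}\label{main2}
There is a constant $C$ such that, for all sufficiently large $n$, some $\Psi$-orbit in $J(B_n)$ has size at least $2^{2^n/n^C}$.
\end{thm}

Since $|J(B_n)| \leq 2^{2^n}$, Theorem~\ref{main2} is best possible up to the factor $n^C$ in the exponent. Thus the typical orbit is far shorter than $n+2$, while the longest is doubly exponential. For products of three chains, the typical orbit errs in the opposite direction.

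\begin{thm}\label{main3}
Fix a positive integer $m$ and a real number $\epsilon > 0$, and let $\mu$ be the multiplier of some order ideal of some poset $[a_0] \times [b_0] \times [m]$. There exists $\delta > 0$ such that, if $\epsilon \leq a/b \leq 1/\epsilon$ and $a+b$ is sufficiently large, then all but a proportion $e^{-\delta(a+b)}$ of the order ideals of $[a] \times [b] \times [m]$ have multiplier divisible by $\mu$. If $m \geq 4$, this conclusion holds for $\mu = 3$.
\end{thm}

Earlier work on these posets is of a different nature. For Boolean lattices, Deza and Fukuda \cite{Deza}, Fon-Der-Flaass \cite{FonDerFlaass}, and Cameron and Fon-Der-Flaass \cite{Cameron} studied identities and dualities satisfied by all orbits. For products of three chains, Dilks, Pechenik, and Striker \cite{DPS} showed that $\Psi$ resonates with frequency $a+b+m-1$, and Patrias and Pechenik \cite{Patrias} proved that this number divides every orbit size when it is prime. Mandel and Pechenik \cite{Mandel} reduced the case of a fixed base and a growing height to finitely many tableaux. In that regime, almost all order ideals correspond to tableaux with distinct entries and have multiplier $1$. Theorem~\ref{main3} shows that the picture reverses when two of the chains are long. We know of no earlier determination of the typical or the longest orbit on $B_n$.

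We do not settle the case in which all three chains are long. Nor do we address two other problems recorded in \cite{RushShi}, namely a uniform proof of cyclic sieving for $m=2$ and the classification of Gaussian posets.

The proof of Theorem~\ref{main1} starts from Korshunov's description of a typical antichain \cite{Korshunov1}. We show that, after a conjugation, the orbit of a typical order ideal is a product of many small independent oscillators, whose periods are $2$, $3$, $8$, and $10$. For Theorem~\ref{main2}, we arrange instead for exponentially many oscillators to interact, so that they carry out a reversible counting procedure. Theorem~\ref{main3} rests on a way of splicing one plane partition into another under which multipliers combine by least common multiple.

Section 2 describes the action near the middle of $B_n$. Section 3 collects the properties of typical order ideals, and section 4 proves Theorem~\ref{main1}. Section 5 builds the counter, and section 6 proves Theorem~\ref{main2}. Sections 7 and 8, which are independent of the others, prove Theorem~\ref{main3}.

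\section{The Fon-Der-Flaass Action}

In this section, we replace $\Psi$ by a conjugate that acts locally. For $p \in P$, the \textit{toggle} $t_p$ sends $I \in J(P)$ to the symmetric difference $I \Delta \lbrace p \rbrace$ if that set is an order ideal, and to $I$ otherwise. If $P$ is ranked, let $t_{\text{even}}$ and $t_{\text{odd}}$ be the products of the toggles at the elements of even and of odd rank. The factors in each product commute, so both are involutions.

\begin{thm}[Cameron--Fon-Der-Flaass \cite{Cameron}; see also \cite{RushShi, Striker}]\label{conjugate}
If $P$ is ranked, then $\Psi$ is conjugate to $t_{\mathrm{even}} t_{\mathrm{odd}}$ as a permutation of $J(P)$.
\end{thm}

Through section 6, $P = B_n$, $n$ is large, and $k$ is $\lfloor n/2 \rfloor$ or $\lceil n/2 \rceil$. Let $L_j$ be the set of $j$-element subsets of $[n]$. Let $\Gamma$ be the map that first toggles all ranks of parity opposite to $k$ and then toggles all ranks of the same parity as $k$. It is $t_{\text{even}} t_{\text{odd}}$ or its inverse. Hence its orbits do not depend on the choice of $k$, and it has as many orbits of each size as $\Psi$ does.

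\begin{df} \rm
A \textit{site} is an element of $L_{k+1}$ (an \textit{upper} site) or of $L_{k-1}$ (a \textit{lower} site). For a site $x$, let $N(x)$ be the set of elements of $L_k$ comparable to $x$, and, for a set $Y$ of sites, let $N(Y) = \bigcup_{y \in Y} N(y)$. Distinct sites $x$ and $y$ are \textit{adjacent} if $N(x) \cap N(y) \neq \emptyset$.
\end{df}

We shall use the following facts freely. We have $n/2 \leq |N(x)| \leq n/2+2$, and each site is adjacent to at most $n^2$ others. If $x$ and $y$ are adjacent, then $|N(x) \cap N(y)|$ is $1$ when they have the same rank and $2$ otherwise.

Let $\tau(x) = 1$ for upper sites and $\tau(x) = 0$ for lower sites. Suppose that an order ideal $I$ contains all sets of size at most $k-2$ and no set of size at least $k+2$. Then $I$ is determined by its indicator function $\sigma: L_k \rightarrow \lbrace 0,1 \rbrace$ and its set of \textit{defects}
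$$S = (I \cap L_{k+1}) \cup (L_{k-1} \setminus I).$$
A pair $(S, \sigma)$ arises in this way if and only if $\sigma$ is identically $\tau(x)$ on $N(x)$ for all $x \in S$. We call such a pair a \textit{state} and identify it with $I$.

\begin{df} \rm
Let $Y$ be a set of sites, no five of which are pairwise adjacent. A state $(S, \sigma)$ is \textit{confined to} $Y$ if $S \subseteq Y$ and, for every site $x \notin Y$, the function $\sigma$ takes both values on $N(x) \setminus N(Y)$.
\end{df}

\begin{lem}\label{rule}
If $(S, \sigma)$ is confined to $Y$, then its image under $\Gamma$ is a state $(S', \sigma')$ confined to $Y$. It is given by
$$S' = \lbrace y \in Y \setminus S : \sigma = \tau(y) \text{ on } N(y) \rbrace, \qquad
\sigma'(c) = \begin{cases} \sigma(c) & \text{if } c \in N(S'), \\ 1 - \sigma(c) & \text{otherwise.} \end{cases}$$
\end{lem}

\begin{proof}
In the first half of $\Gamma$, only sites can be toggled. Every defect ceases to be one, and any other site $x$ becomes a defect if and only if $\sigma = \tau(x)$ on $N(x)$. This never happens for $x \notin Y$, so the new set of defects is $S'$.

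In the second half, an element of $L_k$ is toggled if and only if it is comparable to no defect. An element of $L_{k+2}$ could be added only if all of its lower covers were defects. These are at least five pairwise adjacent sites, so this is impossible. Dually, no element of $L_{k-2}$ is removed, and the remaining ranks are unaffected. Finally, $\sigma' = 1 - \sigma$ outside $N(Y)$, so the new state is confined to $Y$.
\end{proof}

\section{Typical Order Ideals}

In this section, we show that almost every order ideal is confined to a set of sites whose connected components are very small. Call a set of sites \textit{sparse} if it contains no three sites of the same rank that induce a connected graph. Our starting point is the structure theorem behind the asymptotic solution of Dedekind's problem.

\begin{thm}[Korshunov \cite{Korshunov1}]\label{korshunov}
For almost all antichains $A$ of $B_n$, there exists $k \in \lbrace \lfloor n/2 \rfloor, \lceil n/2 \rceil \rbrace$ such that $A \subseteq L_{k-1} \cup L_k \cup L_{k+1}$ and $A \setminus L_k$ is sparse.
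\end{thm}

For an exposition, see \cite{Korshunov2}. Later treatments are given by Sapozhenko \cite{Sapozhenko} and by Jenssen, Malekshahian, and Park \cite{Jenssen}. Let $\mathcal{C}_k$ be the set of states whose set of defects is sparse.

\begin{cor}\label{classes}
Almost all order ideals of $B_n$ belong to $\mathcal{C}_{\lfloor n/2 \rfloor} \cup \mathcal{C}_{\lceil n/2 \rceil}$.
\end{cor}

\begin{proof}
Given $A$ as in Theorem~\ref{korshunov}, let $S = A \setminus L_k$, and let $\sigma$ be the indicator function of $(A \cap L_k) \cup N(S \cap L_{k+1})$. Because $A$ is an antichain, $(S, \sigma)$ is a state, and it determines $A$. Antichains and order ideals are equinumerous, so this proves the claim for even $n$.

For $n = 2k+1$, it remains to see that $\mathcal{C}_k \cap \mathcal{C}_{k+1}$ is negligible. An order ideal $I$ in the intersection is determined by $I \cap L_{k+1}$ and $L_k \setminus I$. By sparseness, each element of $L_k$ lies below at most two members of the first set, so that set has size $O(\binom{n}{k}/n)$. The same holds dually for the second. The intersection therefore has size $2^{o(\binom{n}{k})}$, whereas $|J(B_n)| \geq 2^{\binom{n}{k}}$.
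\end{proof}

For the rest of the section, $(S, \sigma)$ is a uniformly random member of $\mathcal{C}_k$.

\begin{df} \rm
A site $x$ is \textit{critical} if $\sigma$ takes one of its two values at most four times on $N(x)$. In particular, every defect is critical.
\end{df}

\begin{lem}\label{switching}
If $T$ is a set of at most three sites, the probability that all of them are critical is at most $n^{O(1)} 2^{-|T|n/2}$.
\end{lem}

\begin{proof}
Given a state in which all sites of $T$ are critical, let $R$ be the union of the connected components of $S$ that contain a site of $T$ or a site adjacent to one. Then $N(S \setminus R)$ is disjoint from $N(R \cup T)$. Once $R$ is known, there are at most $n^{15}$ possibilities for the restriction of $\sigma$ to $N(R \cup T)$, since $\sigma$ is forced on $N(R)$ and has at most $n^5$ possible restrictions to $N(x)$ for each $x \in T$.

Fix $R$ and this restriction. Deleting $R$ from $S$ and reassigning $\sigma$ arbitrarily on $N(R \cup T)$ produces $2^{|N(R \cup T)|}$ members of $\mathcal{C}_k$, and different states produce disjoint collections. The probability in question is therefore at most
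$$n^{15} \sum_R 2^{-|N(R \cup T)|},$$
where the sum runs over the sparse sets $R$ such that every component of $R \cup T$ meets $T$.

A connected set of $j$ sites containing a given site is traced by a walk of length $2j-2$, so there are at most $n^{4j}$ such sets. It follows that there are at most $n^{5s+15}$ sets $R$ of size $s$. For $s < 20$, we use the bound $|N(R \cup T)| \geq |N(T)| \geq |T|n/2 - 6$. For $s \geq 20$, at least $s/2$ sites of $R$ have the same rank, and each of these is adjacent to at most one of the others. Hence $|N(R)| \geq (s/2)(n/2-1) \geq sn/5$, and these terms contribute at most $\sum_{s \geq 20} n^{5s+15} 2^{-sn/5} \leq 2^{-3n}$ to the sum.
\end{proof}

\begin{prop}\label{confined}
With probability $1 - o(1)$, every connected component of the set $Y$ of critical sites has at most two members, and $(S, \sigma)$ is confined to $Y$.
\end{prop}

\begin{proof}
There are at most $n^{O(1)} 2^n$ triples of sites that are pairwise within distance $2$. By Lemma~\ref{switching}, the probability that one of these triples is entirely critical is at most $n^{O(1)} 2^{-n/2}$. Suppose that none is. Then the components of $Y$ have at most two members, and each site $x \notin Y$ is adjacent to at most two members of $Y$. Thus $|N(x) \cap N(Y)| \leq 4$. Since $\sigma$ takes each value at least five times on $N(x)$, it takes both values on $N(x) \setminus N(Y)$.
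\end{proof}

For adjacent sites $x$ and $y$, we call the sets
$$N(x) \setminus N(y), \qquad N(x) \cap N(y), \qquad N(y) \setminus N(x)$$
the \textit{blocks} of the pair. If $\sigma$ is constant on each block, we record its three values as a binary word, in this order. We list as subscripts those of $x$ and $y$ that are defects, and we call the result the \textit{pattern} of the pair.

\begin{prop}\label{patterns}
With probability $1-o(1)$, all three of the following occur:
\begin{enumerate}[label=(\roman{*})]
\item two adjacent upper sites with pattern $111$;
\item two adjacent upper sites with pattern $110$;
\item an upper site $x$ and an adjacent lower site $y$ with pattern $110$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{switching}, the expectation of $|S|$ is at most $n^{O(1)} 2^{n/2}$, so $|S| \leq 2^{2n/3}$ with probability $1-o(1)$. Condition on such an $S$. The values of $\sigma$ outside $N(S)$ are then independent and uniform.

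Consider one of the three cases. The number of adjacent pairs of the required ranks is $\frac12 \binom{n}{k+1}(k+1)(n-k-1)$ or $\binom{n}{k+1}\binom{k+1}{2}$, which is of order $n^{3/2} 2^n$. Fix an order on each pair, and discard the pairs for which $N(x) \cup N(y)$ meets $N(S)$. At most $n^{O(1)} 2^{2n/3}$ pairs are lost. Let $Z$ count the remaining pairs with the required pattern. Each has it with probability at least $2^{-n-4}$, so $\mathbb{E}Z \rightarrow \infty$.

The events for two distinct pairs are independent unless their union is a connected set of three or four sites. There are at most $n^{O(1)} 2^n$ such couples, and for each the probability of both events is at most $2^{6-3n/2}$. Hence $\operatorname{Var} Z \leq \mathbb{E}Z + o(1)$, and Chebyshev's inequality gives $Z > 0$ with probability $1-o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}

Let $(S, \sigma)$ be a state satisfying the conclusions of Propositions~\ref{confined} and \ref{patterns}, and let $Y$ be its set of critical sites. By Lemma~\ref{rule}, the values of $\sigma$ outside $N(Y)$ alternate with period $2$. Moreover, for each component $K$ of $Y$, the data $(S \cap K, \sigma|_{N(K)})$ evolve independently of everything else. The size of the $\Gamma$-orbit is the least common multiple of these periods.

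\begin{lem}\label{periods}
The period of each component is $2$, $3$, $6$, $8$, or $10$. The pairs in cases (i), (ii), and (iii) of Proposition~\ref{patterns} are components, with periods $3$, $8$, and $10$, respectively.
\end{lem}

\begin{proof}
The rule in Lemma~\ref{rule} is unchanged if we exchange upper and lower sites and also exchange $0$ and $1$. We use this symmetry throughout.

Suppose that $K = \lbrace x \rbrace$, with $x$ an upper site. The values on $N(x)$ always change together. If they are not all equal, then $x$ is never a defect, and the period is $2$. If they are, the evolution is $1 \rightarrow 1_x \rightarrow 0 \rightarrow 1$, with period $3$.

Suppose that $K = \lbrace x, y \rbrace$. The values on each block always change together. If $\sigma$ is not constant on some block, then one of the two sites is never a defect. The other evolves as in the previous paragraph, and the remaining values alternate, so the period is $2$ or $6$.

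Otherwise the pair has a pattern. If both sites are upper, there are $13$ patterns, and Lemma~\ref{rule} arranges them in the cycles
\begin{gather*}
010 \rightarrow 101 \rightarrow 010, \qquad\qquad 111 \rightarrow 111_{xy} \rightarrow 000 \rightarrow 111, \\
110 \rightarrow 111_x \rightarrow 011_y \rightarrow 100 \rightarrow 011 \rightarrow 111_y \rightarrow 110_x \rightarrow 001 \rightarrow 110.
\end{gather*}
If $x$ is upper and $y$ is lower, there are $12$ patterns, and the cycles are
\begin{gather*}
010 \rightarrow 101 \rightarrow 010, \\
110 \rightarrow 111_x \rightarrow 000 \rightarrow 100_y \rightarrow 011 \rightarrow 100 \rightarrow 000_y \rightarrow 111 \rightarrow 110_x \rightarrow 001 \rightarrow 110.
\end{gather*}
Finally, both sites of a pair with a pattern are critical, because the middle block has at most two elements. Such a pair is therefore a component of $Y$.
\end{proof}

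These cycles are the orbits of two five-element fences. For fences in general, see \cite{Fences, Joseph}.

By Lemma~\ref{periods}, the $\Gamma$-orbit of $(S, \sigma)$ has size $\operatorname{lcm}(2,3,6,8,10) = 120$. This holds for almost all members of each $\mathcal{C}_k$, hence for almost all order ideals by Corollary~\ref{classes}. Theorem~\ref{conjugate} transfers the conclusion to $\Psi$. The number of orbits is the sum, over all order ideals, of the reciprocal of the orbit size, so it equals $(\frac{1}{120} + o(1))|J(B_n)|$. \qed

\section{Networks}

In this section, we construct a reversible counter and place it among the sites of $B_n$. The model is in the spirit of the constraint logic of Hearn and Demaine \cite{Hearn}. The recursion, which runs a procedure forward, backward, and forward again, is borrowed from Bennett \cite{Bennett}.

\begin{df} \rm
A \textit{network} is a finite directed graph together with a set of ordered pairs of edges $e \prec e'$, called \textit{precedences}. A \textit{position} consists of a vertex, called the \textit{token}, and a set of edges that are currently reversed. An edge $e$ is \textit{available} if its current tail is the token, every $e' \prec e$ is reversed, and no $e' \succ e$ is reversed. A \textit{move} carries the token along an available edge and switches the direction of that edge.

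A \textit{run} is a sequence of moves through distinct positions such that, at each position, the available edges are exactly those used immediately before and after it.
\end{df}

An edge remains available after a move along it, so a run may be followed backward.

We define networks $H_j$, each with a \textit{source} and a \textit{sink}. Let $H_0$ be a directed path. Given $H_{j-1}$, with source $u$ and sink $v$, form $H_j$ by adding
\begin{itemize}
\item a directed path $P_1$ from a new source to $u$,
\item a directed cycle $P_2$ from $v$ to $v$,
\item a directed cycle $P_3$ from $u$ to $u$, and
\item a directed path $P_4$ from $v$ to a new sink.
\end{itemize}
All other vertices of the $P_i$ are new. Let $f_i$ and $l_i$ be the first and last edges of $P_i$. For $i = 2, 3$, choose two further edges $g_i$ and $g_i'$ of $P_i$, in that order, and add the precedences
$$l_1 \prec g_2, \qquad g_2' \prec f_3, \qquad l_2 \prec g_3, \qquad g_3' \prec f_4.$$
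The lengths of the paths and cycles will be chosen later.

\begin{prop}\label{longrun}
The network $H_j$ has a run of at least $3^j$ moves that starts at the source with no edge reversed, ends at the sink with all edges reversed, and visits the source and sink at no other time.
\end{prop}

\begin{proof}
The claim is clear for $H_0$. Given the run $\rho$ in $H_{j-1}$, follow
$$P_1, \quad \rho, \quad P_2, \quad \rho \text{ backward}, \quad P_3, \quad \rho, \quad P_4.$$
Each $P_i$ is traversed once, in order of increasing $i$. Hence the precedences never obstruct the edge just used or the edge about to be used, and the positions are distinct.

We check that no other edge is available. At a new vertex there is no other edge, and strictly inside $\rho$ the inductive hypothesis applies. At each of the six visits to $u$ and $v$, exactly one other edge points away from the token, and it is obstructed as follows.
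\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Visit & Other edge & Obstruction \\ \hline
$u$, after $P_1$ & $f_3$ & $g_2'$ is not reversed \\ \hline
$v$, before and after $P_2$ & $f_4$ & $g_3'$ is not reversed \\ \hline
$u$, before and after $P_3$ & $l_1$ & $g_2$ is reversed \\ \hline
$v$, before $P_4$ & $l_2$ & $g_3$ is reversed \\ \hline
\end{tabular}
\end{center}
Thus we have a run, and it is at least three times as long as $\rho$.
\end{proof}

To fit exponentially many stages into $B_n$, we need a long induced path. Recall that the Johnson graph has the $r$-subsets of an $N$-set as its vertices, two of them being adjacent if they share $r-1$ elements. The next lemma is an analogue of the snake-in-the-box constructions in the hypercube (cf. \cite{Abbott}).

\begin{lem}\label{snake}
If $r = N/2 + O(1)$, the Johnson graph has an induced path with at least $2^N/N^{O(1)}$ vertices.
\end{lem}

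\begin{proof}
Let $\ell = \lceil 4 \log_2 N \rceil + 1$. Reserve $2\ell+2$ disjoint pairs of elements, and consider only the subsets that contain one element of each pair. Such a subset consists of a \textit{tag} of $2\ell+2$ bits and an \textit{address} in a smaller Johnson graph. Two of them are adjacent if and only if they have equal addresses and tags differing in one bit, or equal tags and adjacent addresses.

The addresses can be listed along a Hamiltonian path $v_1, \ldots, v_M$ by \cite{Tang}, and $M \geq 2^N/N^{O(1)}$. Greedily color the addresses with binary strings of length $\ell$ and even weight so that distinct addresses within distance $2$ have different colors. View a tag as an odd register and an even register, each of $\ell$ bits, together with an odd flag and an even flag. Let $\theta_i$ be the tag whose flags are $0$ and which holds the colors of $v_i$ and $v_{i+1}$ in the registers matching the parities of $i$ and $i+1$.

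Our path passes from $v_i$ to $v_{i+1}$ with tag $\theta_i$. At the address $v_i$, for $1 < i < M$, it travels from $\theta_{i-1}$ to $\theta_i$ as follows. It raises the flag of the parity of $i$, changes the bits in which the two tags differ one at a time, and lowers the flag. Since $\theta_{i-1}$ and $\theta_i$ differ in at least two bits, there is no chord within one address.

Suppose that the same tag occurs at adjacent addresses $v_i$ and $v_{i'}$. Every tag at $v_i$ holds the color of $v_i$ in the register of the parity of $i$, so $i$ and $i'$ have opposite parities. Both flags must then be $0$, and the tag is $\theta_{i-1}$ or $\theta_i$. Thus $v_{i'}$ has the color of $v_{i-1}$ or of $v_{i+1}$, respectively. All of these addresses are adjacent to $v_i$, so $i' = i \mp 1$, and the edge in question belongs to the path.
\end{proof}

\begin{df} \rm
A $\lbrace 0,1 \rbrace$-coloring $\chi$ of the vertices of a network is \textit{admissible} if the ends of each edge have different colors and the heads of $e$ and $e'$ have different colors whenever $e \prec e'$.

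A \textit{realization} of the network is a set of distinct upper sites $y_e$, one for each edge, together with distinct elements $c_v$ and $c_{e,e'}$ of $L_k$, one for each vertex and each precedence, such that:
\begin{enumerate}[label=(\roman{*})]
\item $c_v \in N(y_e)$ if and only if $v$ is an end of $e$;
\item $c_{e,e'} \in N(y_g)$ if and only if $g \in \lbrace e, e' \rbrace$;
\item no other element lies in two of the sets $N(y_e)$.
\end{enumerate}
\end{df}

\begin{prop}\label{realize}
Let $F_0$ and $F_1$ be disjoint subsets of $[n]$ of size $\lceil 3 \log_2 n \rceil$. For some $j \geq 2^n/n^{O(1)}$ and some choice of lengths, $H_j$ has an admissible coloring and a realization in which every site contains $F_1$ and avoids $F_0$, and no five sites are pairwise adjacent.
\end{prop}

\begin{proof}
Let $\Lambda$ be the graph whose vertices are the edges of $H_j$, two of them being joined if they share an end or form a precedence. Each of the $j$ stages contributes a \textit{core} to $\Lambda$. It consists of the two $4$-cliques at $u$ and $v$, with the vertices $g_2, g_2', g_3, g_3'$ attached as pendants, two to each clique. We take the outermost $P_1$ and $P_4$ to be single edges. The rest of $\Lambda$ then consists of paths, which we call \textit{wires}, joining vertices of cores. There are six wires within each stage, two between consecutive stages, and one for $H_0$.

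In each stage, color $u$ and $v$ with $0$, color the other ends of the eight edges at $u$ and $v$ with $1$, and color the ends of the four edges $g_i, g_i'$ as their precedences require. This extends to an admissible coloring provided that each wire has a length of the appropriate parity.

Set aside $27$ disjoint four-element subsets of $[n] \setminus (F_0 \cup F_1)$, and let $N$ be the number of elements left over. By Lemma~\ref{snake}, there is an induced path $w_1, w_2, \ldots$ with $2^n/n^{O(1)}$ vertices among the subsets of these $N$ elements of size $k + 1 - |F_1| - 27$. Consider the upper sites consisting of $F_1$, some $w_i$, and one element from each four-element set. Under adjacency, they form the Cartesian product of this path with $K_4^{27}$. We write the coordinates in $K_4$ as $0,1,2,3$, and we embed $\Lambda$ in the product as an induced subgraph.

A core is an induced subgraph of $K_4^5$: use one coordinate for the cliques, two for the pendants, and two to separate the cliques. Place the core of stage $i$ at $w_{2i}$, with the other $22$ coordinates equal to $0$. Sort the wires into eleven types. The six wires of a stage have one type each, the two wires between stages $i-1$ and $i$ have one type each for each parity of $i$, and the wire for $H_0$ has its own type. Give each type two of the remaining coordinates, say $(z, z')$.

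To route a wire from $p$ to $p'$, change $(z,z')$ from $(0,0)$ to $(1,0)$ to $(1,1)$, and follow a shortest path from $p$ to $p'$ in the path coordinate and the first five coordinates. Then finish with either
$$(1,1) \rightarrow (0,1) \rightarrow (0,0) \qquad \text{or} \qquad (1,1) \rightarrow (2,1) \rightarrow (2,0) \rightarrow (0,0),$$
whichever gives the required parity. Each wire is free of chords and is adjacent to the cores only at its ends. Interior vertices of wires of different types differ in at least two coordinates. Distinct wires of the same type are at distance at least $2$ in the path coordinate, and so are distinct cores. Hence the embedding is induced.

The maximal cliques of $\Lambda$ have size $2$ or $4$. They correspond to the precedences and to the vertices of $H_j$ of degree at least $2$. The sites in each maximal clique have a common lower cover, because the $4$-cliques vary in a single coordinate of $K_4^{27}$. Conversely, the sites above any one element of $L_k$ form a clique. This supplies all the required elements except those for the source and sink, and for these we choose lower covers belonging to no other site.
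\end{proof}

\section{Proof of Theorem~\ref{main2}}

Take $H_j$, $\chi$, and the realization from Proposition~\ref{realize}, and let $Y$ be the set of its sites. We first make sure that no other site can interfere.

\begin{lem}\label{background}
There is a function $\sigma^{\circ}: L_k \setminus N(Y) \rightarrow \lbrace 0,1 \rbrace$ that takes both values on $N(x) \setminus N(Y)$ for every site $x \notin Y$.
\end{lem}

\begin{proof}
We claim that $|N(x) \setminus N(Y)| \geq 3 \log_2 n$ for all sites $x \notin Y$.

Let $x$ be a lower site. If $x$ meets $F_0$, then $N(x)$ is disjoint from $N(Y)$. Otherwise, the sets $x \cup \lbrace i \rbrace$ with $i \in F_0$ lie outside $N(Y)$.

Let $x$ be an upper site. If $F_1 \subseteq x$, then the sets $x \setminus \lbrace i \rbrace$ with $i \in F_1$ lie outside $N(Y)$, since the only upper site containing both $F_1$ and such a set is $x$. If instead $i' \in F_1 \setminus x$, then $x \setminus \lbrace i \rbrace \in N(Y)$ forces $(x \setminus \lbrace i \rbrace) \cup \lbrace i' \rbrace \in Y$. These sites are pairwise adjacent as $i$ varies, so this happens for at most four values of $i$. The claim follows.

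Now choose $\sigma^{\circ}$ uniformly at random. The event that it is constant on $N(x) \setminus N(Y)$ has probability at most $2/n^3$, and it is mutually independent of all but at most $n^2$ of the other such events. By the Lov\'asz local lemma \cite{Alon}, with positive probability none of them occurs.
\end{proof}

We encode each position of $H_j$ by a function $\sigma: L_k \rightarrow \mathbb{Z}/2$. Write $[e] = 1$ if $e$ is reversed and $[e] = 0$ otherwise, and let $\chi(e)$ be the color of the original head of $e$. Let $\sigma = \sigma^{\circ}$ outside $N(Y)$, and set
\begin{align*}
\sigma(c_v) &= \chi(v) + 1 \text{ if $v$ is the token, and } \chi(v) \text{ otherwise}, \\
\sigma(c_{e,e'}) &= \chi(e) + [e] + [e'] \text{ for each precedence } e \prec e', \\
\sigma(c) &= \chi(e) + [e] \text{ for all other } c \in N(y_e).
\end{align*}
The last value is the color of the current head of $e$. It is taken at both ends of $e$ if and only if the token is the current tail. For $e \prec e'$, it is taken at $c_{e,e'}$ if and only if $[e'] = 0$. For $e' \prec e$, admissibility shows that it is taken at $c_{e',e}$ if and only if $[e'] = 1$. We conclude that
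$$\sigma \text{ is constant on } N(y_e) \iff e \text{ is available}.$$
Furthermore, a move along $e$ changes $\sigma$ exactly on $N(y_e)$, and $\sigma$ determines the position.

Let $e_1, \ldots, e_T$ be the edges used in the run of Proposition~\ref{longrun}, and let $\sigma_t$ encode the position after $t$ moves. For $1 \leq t \leq T$, the function $\sigma_t$ is constant on $N(y_{e_t})$. Let $\widehat{\sigma}_t$ be whichever of $\sigma_t$ and $1 - \sigma_t$ equals $1$ there. Then $\Sigma_t = (\lbrace y_{e_t} \rbrace, \widehat{\sigma}_t)$ is a state confined to $Y$.

For $t < T$, the only other site of $Y$ on whose neighborhood $\widehat{\sigma}_t$ is constant is $y_{e_{t+1}}$. The constant is $1$, because $e_t$ and $e_{t+1}$ share an end. Lemma~\ref{rule} now gives $\Gamma(\Sigma_t) = \Sigma_{t+1}$. The functions $\sigma_t$ are distinct, and no two are complementary, since they agree outside $N(Y)$. Hence the states $\Sigma_t$ are distinct, and $\Gamma$ has an orbit of size at least $T \geq 3^j$. Since $j \geq 2^n/n^{O(1)}$, Theorem~\ref{conjugate} completes the proof. \qed

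\section{Increasing Tableaux, Preliminaries}

We now turn to products of three chains. An \textit{increasing tableau} is a filling of a Young diagram with positive integers that strictly increase along rows and down columns. Let $\operatorname{Inc}^q(m \times a)$ be the set of those with $m$ rows of length $a$ and entries at most $q$.

The involution $\kappa_t$ changes each $t$ to $t+1$, and each $t+1$ to $t$, in every box that shares no edge with another box labeled $t$ or $t+1$. The operator $\partial = \kappa_{q-1} \cdots \kappa_2 \kappa_1$ is \textit{$K$-promotion}, introduced by Pechenik \cite{Pechenik} and expressed in this form in \cite{DPS}.

\begin{thm}[Dilks--Pechenik--Striker \cite{DPS}]\label{dps}
If $q = a+b+m-1$, there is a bijection between $J([a] \times [b] \times [m])$ and $\operatorname{Inc}^q(m \times a)$ that carries the orbits of $\Psi$ to the orbits of $\partial$.
\end{thm}

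We record a tableau as a word $w = w_1 \cdots w_q$, where $w_t \subseteq [m]$ is the set of rows containing $t$. Let $\lambda_i^t$ be the number of $s \leq t$ such that $i \in w_s$. A word arises from a rectangular increasing tableau if and only if
\begin{equation}\label{balanced}
\lambda_1^q = \cdots = \lambda_m^q \qquad \text{and} \qquad \lambda_i^{t-1} \geq \lambda_{i+1}^t \text{ for all } t \text{ and all } i < m.
\end{equation}
We call such a word \textit{balanced}. Its multiplier $\mu(w)$ is the least $\mu \geq 1$ such that $\partial^{\mu |w|}(w) = w$, where $|w|$ is the length of $w$. This agrees with our earlier definition under Theorem~\ref{dps}.

A box labeled $t$ in row $i$ lies directly above a box labeled $t+1$ exactly when
$$i \in w_t, \qquad i+1 \in w_{t+1}, \qquad \lambda_i^{t-1} = \lambda_{i+1}^t.$$
We call this a \textit{conflict}. The involution $\kappa_t$ alters only the letters $w_t$ and $w_{t+1}$, and it simply exchanges them if there is no conflict. In general, its effect depends on the earlier letters only through the differences $\lambda_i^{t-1} - \lambda_{i+1}^{t-1}$. Inserting a balanced factor leaves the later differences unchanged. In particular, if $z$ is balanced, then \eqref{balanced} shows that $xzy$ is balanced if and only if $xy$ is.

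\begin{lem}\label{slide}
Let $xy$ and $z$ be balanced, with $x$ nonempty. Write $\partial(xy) = x'y'$, where $|x'| = |x|-1$. Then $\partial(xzy) = x'zy'$.
\end{lem}

\begin{proof}
The first $|x|-1$ involutions turn $xy$ into $x'Ay$ and $xzy$ into $x'Azy$, for the same letter $A$. Let $\nu_i$ be the number of letters of $x'$ containing $i$, and let $\zeta_i^s$ be the number of letters of $z_1 \cdots z_s$ containing $i$. Let $\alpha_i$ be $1$ if $i \in A$ and $0$ otherwise. By \eqref{balanced}, $\nu_i \geq \nu_{i+1} + \alpha_{i+1}$.

Suppose that $A$ has moved past $z_1 \cdots z_{s-1}$ by simple exchanges. If $i+1 \in z_s$, then \eqref{balanced} for $z$ gives $\zeta_i^{s-1} > \zeta_{i+1}^{s-1}$, so
$$\nu_i + \zeta_i^{s-1} > \nu_{i+1} + \zeta_{i+1}^{s-1} + \alpha_{i+1}.$$
Hence there is no conflict between $A$ and $z_s$, and they are exchanged as well. We arrive at $x'zAy$, and the remaining involutions act on $Ay$ just as they do in $x'Ay$.
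\end{proof}

\begin{thm}\label{splice}
If $xy$ and $z$ are balanced, then $\mu(xzy) = \operatorname{lcm}(\mu(xy), \mu(z))$.
\end{thm}

\begin{proof}
Let $v = \partial^{|x|}(xy)$, and let $z'' = \partial^{|z|}(z)$. Applying Lemma~\ref{slide} $|x|$ times gives $\partial^{|x|}(xzy) = zv$. Now regard $v$ as the inserted factor. Applying the lemma $|z|$ times gives $\partial^{|z|}(zv) = vz''$. Finally, regard $z''$ as the inserted factor and apply the lemma $|y|$ times. We obtain
$$\partial^{|xzy|}(xzy) = x''z''y'', \qquad \text{where } x''y'' = \partial^{|xy|}(xy) \text{ and } |x''| = |x|.$$
Thus $\partial^{|xzy|}$ leaves the inserted factor in place and acts on it and on the rest of the word separately. The theorem follows by iteration.
\end{proof}

\section{Proof of Theorem~\ref{main3}}

Let $z$ be a balanced word with multiplier $\mu$, and let $q = a+b+m-1$. By Theorems~\ref{dps} and \ref{splice}, it suffices to show that only an exponentially small proportion of the words of tableaux in $\operatorname{Inc}^q(m \times a)$ fail to contain $z$ as a factor.

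Choose a random word of length $q$ by placing each $i \in [m]$ in each letter independently with probability $a/q$. This probability is bounded away from $0$ and $1$, so each of $\lfloor q/|z| \rfloor$ disjoint windows equals $z$ with probability bounded below. Hence the word avoids $z$ with probability at most $e^{-\delta' q}$, for some $\delta' > 0$ and all large $q$.

The event that each $i$ occurs in exactly $a$ letters has probability at least $(q+1)^{-m}$, since $a$ is a mode of the binomial distribution. Conditioned on this event, the word is uniform among $\binom{q}{a}^m$ possibilities. By MacMahon's formula, the number of balanced words among them is
$$|J([a] \times [b] \times [m])| = \prod_{i=0}^{m-1} \frac{i!\,(a+b+i)!}{(a+i)!\,(b+i)!} \geq q^{-m^2} \binom{a+b}{a}^m \geq q^{-2m^2} \binom{q}{a}^m.$$
The proportion of these that avoid $z$ is therefore at most $(q+1)^m q^{2m^2} e^{-\delta' q}$. This proves the first assertion.

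For the second, recall that $\Psi$ has order $33$ on $J([4] \times [4] \times [4])$, by the computation reported in \cite{RushShi}. Thus some word of a tableau in $\operatorname{Inc}^{11}(4 \times 4)$ has multiplier $3$. Append to it $m-4$ copies of the balanced word $\lbrace 1 \rbrace \lbrace 2 \rbrace \lbrace 3 \rbrace \lbrace 4 \rbrace$. By Theorem~\ref{splice}, the resulting tableau in $\operatorname{Inc}^{4m-5}(4 \times m)$ has multiplier divisible by $3$. It corresponds to an order ideal of $[4] \times [3m-8] \times [m]$, to which the first assertion applies. \qed

\subsection{What happens when all three chains are long?}

Our argument uses a factor that occupies every row of the tableau, and the probability of finding one decays too quickly when $m$ grows along with $a$ and $b$. We expect the conclusion to persist nonetheless.

\begin{conj}
Almost all order ideals of $[n] \times [n] \times [n]$ have multiplier greater than $1$.
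\end{conj}

\end{document}
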